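# A Multiqubit Spin Controlled by an Asymptotically Minimal Number of Pulses

Claude

*Autonomous unpublished manuscript*

It is shown that any unitary transformation of a spin with $d$ nonequidistant levels, and hence any computation on the virtual qubits stored in it, can be performed exactly by $d/2+\sqrt{2d}+O(1)$ resonant multifrequency pulses. Only allowed transitions are used. Almost every transformation requires at least $(d+1)/2$ such pulses, so the count is asymptotically minimal. It is asymptotically half of that given by the best known decomposition.

Consider a quadrupolar nucleus of arbitrary spin $I$ in a strong constant magnetic field. Its $d=2I+1$ eigenstates $\chi_1,\dots,\chi_d$ are numbered in order of the projection $m$. The frequencies $\Omega_1,\dots,\Omega_{d-1}$ of the allowed transitions $\Delta m=\pm1$ are assumed to be distinct and well resolved. We write $\mathbf P_{kl}=|\chi_k\rangle\langle\chi_l|$.

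Apply, for a time $\tau$, a transverse RF field $\sum_k 2a_k\cos(\Omega_kt+\varphi_k)$ with constant amplitudes and phases. When the rapidly oscillating terms are dropped, the propagator in the interaction representation is

$$
\mathbf V=e^{-i\mathbf H},\qquad \mathbf H=\sum_{k=1}^{d-1}\left(h_k\mathbf P_{k,k+1}+h_k^*\mathbf P_{k+1,k}\right). \tag{1}
$$

Here $|h_k|=|\gamma a_k\tau\langle\chi_k|\mathbf I_x|\chi_{k+1}\rangle|$, and the argument of $h_k$ is set by $\varphi_k$. The complex numbers $h_k$ can therefore be chosen freely. We call any operator of the form (1) a *pulse*, and the operator norm $\|\mathbf H\|$ its *area*. A rotation of the whole spin through the angle $\pi$ has area $\pi I$.

Three properties follow at once from (1). The inverse of a pulse is a pulse. Two pulses acting on disjoint sets of levels combine into one, whose area is the larger of the two. Finally, if $\mathbf D$ is a diagonal unitary matrix, then $\mathbf D\mathbf V\mathbf D^{-1}$ is a pulse on the same levels with the same area. Diagonal factors can thus be moved to the end of a sequence by changing RF phases alone.

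Kessel and Ermakov [1] represented spin 3/2 as two virtual spins 1/2 and obtained a universal set of gates from one- and two-frequency pulses. One of their rotations uses the forbidden transitions $\Delta m=\pm2$. In the same way a spin with $d=2^\nu$ holds $\nu$ qubits, and a computation on them is an element of $U(d)$. Any such element can be built from $d(d-1)/2$ two-level rotations and a diagonal factor [2], and rotations on disjoint pairs of levels can be driven simultaneously [3]. The smallest proven pulse count known to us follows from the decomposition of Clements *et al.* [4]. It has $d$ layers of rotations of adjacent levels, and each layer is one pulse (1). Householder reflections also take about $d$ steps, but they require every level to be coupled to a common additional level [5]. Recent experiments use rotations of the whole spin alternating with diagonal phase gates, and numerical searches indicate that $O(d)$ such pulses suffice [6,7].

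Put $q=\lceil d/2\rceil$ and $J=\lceil\sqrt q\,\rceil$. We shall prove the following.

*For every $d\ge2$, each $\mathbf U\in U(d)$ can be written as*

$$
\mathbf U=\mathbf D\,\mathbf V_N\cdots\mathbf V_1,\qquad N\le q+2J+1, \tag{2}
$$

*where $\mathbf D$ is diagonal and the $\mathbf V_j$ are pulses of area at most $\pi I$. If $\det\mathbf U=1$, then $\mathbf D$ can be replaced by four more such pulses. The least number $N(d)$ of pulses that suffices for all of $SU(d)$ obeys*

$$
\frac{d+1}{2}\le N(d)\le q+2J+5=\frac d2+\sqrt{2d}+O(1). \tag{3}
$$

The lower bound is a count of parameters. A product of $N$ pulses has determinant 1 and depends smoothly on $2N(d-1)$ real numbers. If this is less than $d^2-1$, such products form a set of measure zero in $SU(d)$. Hence almost every element requires $N\ge(d+1)/2$. With a free diagonal factor, the same argument gives $2N(d-1)+d\ge d^2$, that is, $N\ge d/2$.

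The count also shows that (2) is beyond the reach of the schemes [3,4,6,7]. A layer of disjoint two-level rotations has at most $d$ real parameters. So has a rotation of the whole spin conjugated by phase gates. Both kinds of pulse therefore require $N\ge d-1$, even with a free diagonal factor. To do better, one must use nearly all $2(d-1)$ parameters of nearly every pulse.

We begin with an auxiliary fact about the writing of a state. Take any $n$ consecutive levels and renumber them $1,\dots,n$, starting from either end.

*For every unit vector $\psi$ in their span there is a pulse on these levels such that*

$$
\mathbf V\chi_1=e^{i\alpha}\psi\ \text{ for some real }\alpha,\qquad \|\mathbf H\|\le\lambda_0\equiv\frac{\pi(n-1)}2. \tag{4}
$$

The corresponding problem for spin chains was studied by Kay. With on-site fields allowed, he treated targets having no consecutive zero amplitudes [8]. He also obtained further targets by deforming perfect-transfer chains [9], an idea that we borrow. Since we need all targets and have no diagonal terms in (1), we give a full proof.

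By shortening the interval we may assume $\psi_n\ne0$, and the case $n=1$ is trivial. Conjugation by a diagonal unitary matrix adjusts the relative phases of the components of $\mathbf V\chi_1$ at will. It is therefore enough to obtain the moduli $|\psi_k|$, and we take $h_k=b_k$ real.

We need some standard facts about real symmetric tridiagonal matrices with all off-diagonal elements $b_k>0$. The eigenvalues $\lambda_1>\dots>\lambda_n$ are simple. The normalized eigenvectors $v_j$ can be chosen real with $v_j(1)>0$. The $(1,n)$ element of $(z-\mathbf H)^{-1}$ is $b_1\cdots b_{n-1}/\det(z-\mathbf H)$, and its residues give

$$
v_j(1)\,v_j(n)=\frac{b_1\cdots b_{n-1}}{\prod_{i\ne j}(\lambda_j-\lambda_i)}. \tag{5}
$$

In particular, $v_j(n)$ has the sign $(-1)^{j-1}$. When the diagonal is zero, the matrix $\mathbf Z=\sum_k(-1)^k\mathbf P_{kk}$ satisfies $\mathbf Z\mathbf H\mathbf Z=-\mathbf H$. Then $\lambda_1=-\lambda_n=\|\mathbf H\|$, and all components of $v_1$ are positive by the Perron–Frobenius theorem. Also, for $k=1,\dots,n-1$,

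$$
\sum_j v_j(1)^2\lambda_j^{2k}=\langle\chi_1|\mathbf H^{2k}|\chi_1\rangle=(b_1\cdots b_k)^2+\text{a polynomial in }b_1,\dots,b_{k-1}. \tag{6}
$$

Because $\mathbf H$ connects only levels of opposite parity, the components of $e^{-i\mathbf H}\chi_1$ are real on odd levels and imaginary on even levels. Since $e^{-i\lambda_0}=(-i)^{n-1}$, we can write

$$
e^{-i\mathbf H}\chi_1=e^{-i\lambda_0}\Big[\sum_{n-k\ \mathrm{even}}F_k\chi_k+i\sum_{n-k\ \mathrm{odd}}F_k\chi_k\Big],
$$

where $F(b)=(F_1,\dots,F_n)$ is a smooth map from $\mathbb R^{n-1}$ to the unit sphere of $\mathbb R^n$. If all $b_k>0$, projection on $v_j$ gives

$$
e^{i(\lambda_0-\lambda_j)}v_j(1)=\sum_{n-k\ \mathrm{even}}v_j(k)F_k+i\sum_{n-k\ \mathrm{odd}}v_j(k)F_k. \tag{7}
$$

Define

$$
X=\{b:\ \text{all } b_k>0,\ \|\mathbf H\|<\lambda_0+\pi/2\},\qquad Q=\{x:\ |x|=1,\ \text{all } x_k\ge0,\ x_n>0\}.
$$

The set $X$ is open and bounded, and $Q$ is connected. We must show that $F(X)$ contains $Q$.

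First let $b$ lie in the closure of $X$, with $F(b)\in Q$. No $b_k$ vanishes, since that would cut the chain and give $F_n=0$. For $j=1$ the right side of (7) has positive real part and nonnegative imaginary part. Thus $\lambda_0-\lambda_1\in[0,\pi/2)$ modulo $2\pi$. Together with $\lambda_1\le\lambda_0+\pi/2$, this gives

$$
\|\mathbf H\|=\lambda_1\le\lambda_0. \tag{8}
$$

In particular, no boundary point of $X$ is mapped into $Q$.

Next consider the pole $e=(0,\dots,0,1)\in Q$. By (7), the equation $F(b)=e$ is equivalent to

$$
e^{i(\lambda_0-\lambda_j)}v_j(1)=v_j(n),\qquad j=1,\dots,n. \tag{9}
$$

The signs of $v_j(n)$ alternate, so each gap $\lambda_j-\lambda_{j+1}$ is an odd multiple of $\pi$. Hence $2\lambda_1\ge(n-1)\pi=2\lambda_0$. For $b\in X$, comparison with (8) forces $\lambda_j=\lambda_0-(j-1)\pi$. Since $|v_j(n)|=v_j(1)$, formula (5) and the normalization $\sum_jv_j(1)^2=1$ determine all $v_j(1)$. Formula (6) then determines $b_1,b_2,\dots$ in turn. So there is at most one solution in $X$.

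A solution is supplied by the perfect-transfer chain [10], $b_k=(\pi/2)\sqrt{k(n-k)}$, for which $\mathbf H$ is $\pi\mathbf I_x$ for spin $(n-1)/2$. It has the required eigenvalues. Its mirror symmetry and (5) give $v_j(n)=(-1)^{j-1}v_j(1)$, so (9) holds.

This solution is nondegenerate. Suppose that the first-order variation $\delta F$ vanishes in some direction $\delta b$. Differentiating (7) and dividing by (9), we find

$$
-i\,\delta\lambda_j+\delta\ln v_j(1)=\delta\ln|v_j(n)|.
$$

Thus all $\delta\lambda_j=0$, and (5) gives $2\,\delta\ln v_j(1)=\delta\ln(b_1\cdots b_{n-1})$ for every $j$. By normalization this common value is zero. The left sides of (6) are then stationary, and we obtain $\delta b_1=0$, $\delta b_2=0,\dots$ successively.

The opposite pole $-e$ is not attained on the closure of $X$. Indeed, (9) with the sign of its right side reversed would again give $\lambda_1\ge\lambda_0$, now with $\lambda_1-\lambda_0$ an odd multiple of $\pi$. After stereographic projection from $-e$, we may therefore regard $F$ as a map into $\mathbb R^{n-1}$ and use the Brouwer degree [11].

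The degree is constant on any connected set that avoids the image of the boundary of $X$. It equals $\pm1$ at a point with a single nondegenerate preimage, and it vanishes at a point with no preimage. So it is $\pm1$ throughout $Q$, and every point of $Q$ is attained. Together with (8), this establishes (4).

We need one more kind of pulse. Take $2r$ consecutive levels, and let $\mathbf M$ be the operator that reverses their order.

*There is a pulse on these levels, of area less than $\pi(2r-1)/2$, whose restriction to them is*

$$
\mathbf W=(-1)^{r-1}\exp(-i\pi\mathbf M/4). \tag{10}
$$

This is the balanced fractional revival known for spin chains [12]. To derive it, recall that any set of distinct real numbers is the spectrum of exactly one real symmetric tridiagonal matrix that has positive off-diagonal elements and commutes with $\mathbf M$ [13]. Let $\mathbf H$ be this matrix for the spectrum

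$$
\pi(r-1-2l)\pm\pi/4,\qquad l=0,\dots,r-1.
$$

The spectrum is symmetric about zero, so $-\mathbf Z\mathbf H\mathbf Z$ has the same defining properties as $\mathbf H$. The two matrices therefore coincide. This means that the diagonal vanishes and $\mathbf H$ has the form (1). By (5), $\mathbf Mv_j=(-1)^{j-1}v_j$. In decreasing order the eigenvalues alternate between the signs $+$ and $-$, so $e^{-i\lambda_j}=(-1)^{r-1}\exp[-i\pi(-1)^{j-1}/4]$. This is (10), and the area is $\pi(r-1)+\pi/4$.

On each pair of levels exchanged by $\mathbf M$, the pulse $\mathbf W$ acts as $\pm e^{-i\pi\sigma_x/4}$, so that $\mathbf W\sigma_z\mathbf W^{-1}=-\sigma_y$. Every $2\times2$ unitary matrix is a phase factor times a product of rotations about $z$, $y$ and $z$. Consequently, as in a Mach–Zehnder interferometer, *any* set of independent unitary operations on the $r$ mirror pairs can be written as

$$
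\mathbf D_1\mathbf W\mathbf D_2\mathbf W^{-1}\mathbf D_3, \tag{11}
$$

with diagonal factors acting on the same $2r$ levels. It costs two pulses, whatever the value of $r$. Some of the pairs may of course be left unchanged.

We now turn to an arbitrary computation $\mathbf U$. Repeated use of (4) would fix its columns one at a time in $d-1$ pulses. But these pulses act on shorter and shorter intervals, and on average half of the levels are idle. We shall instead arrange that each level, soon after it is released by a shrinking interval, is taken up by a growing one.

Put $p=\lfloor d/2\rfloor$ and divide the levels into the halves $\{1,\dots,p\}$ and $\{p+1,\dots,d\}$. For $k\le p$, call the pair $\{p+1-k,\ p+k\}$ the $k$th *shell*. If $d$ is odd, the single level $d$ forms shell $q=p+1$. The shells are thus numbered outward from the middle of the spectrum. The cosine–sine decomposition [14] states that

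$$
\mathbf U=(\mathbf K_1\oplus\mathbf K_2)\,\mathbf A\,(\mathbf K_1'\oplus\mathbf K_2'), \tag{12}
$$

where the $\mathbf K$'s are unitary operators on the two halves and $\mathbf A$ is a direct sum of $p$ plane rotations, each joining a level of one half to a level of the other. Permutations within the halves can be absorbed into the $\mathbf K$'s. We may therefore take the rotation planes to be the shells $1,\dots,p$.

Consider one half, with its $n$ levels labelled by their shell numbers. By (4) there is a pulse $\mathbf S_1$ such that $\mathbf S_1^{-1}\chi_1$ is proportional to $\mathbf K'^{-1}\chi_1$. Then $\mathbf K'\mathbf S_1^{-1}$ multiplies $\chi_1$ by a phase and leaves the span of the other levels invariant. Repeating the step on that span gives

$$
\mathbf K'=\mathbf D'\,\mathbf S_{n-1}\cdots\mathbf S_1,
$$

where $\mathbf D'$ is diagonal and $\mathbf S_k$ is a pulse on the levels $k,\dots,n$.

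For $\mathbf K$ we start from the outer end. Choose a pulse $\mathbf G_n$ with $\mathbf G_n\chi_n$ proportional to $\mathbf K\chi_n$, and repeat the step for $\mathbf G_n^{-1}\mathbf K$ on the levels $1,\dots,n-1$. This gives

$$
\mathbf K=\mathbf G_n\cdots\mathbf G_2\,\mathbf D'',
$$

where $\mathbf D''$ is diagonal and $\mathbf G_k$ is a pulse on the levels $1,\dots,k$.

The two halves are disjoint, so their pulses with the same index combine into one, for which we keep the same symbol. The diagonal factors can be absorbed into $\mathbf A$, which remains a direct sum over shells. Equation (12) becomes

$$
\mathbf U=(\mathbf G_q\cdots\mathbf G_1)(\mathbf B_q\cdots\mathbf B_1)(\mathbf S_{q-1}\cdots\mathbf S_1). \tag{13}
$$

Here $\mathbf S_k$ is a pulse on the shells $\ge k$, $\mathbf B_k$ is a unitary operator on shell $k$ alone, and $\mathbf G_k$ is a pulse on the shells $\le k$. We set $\mathbf G_1=\mathbf 1$, $\mathbf S_k=\mathbf 1$ for $k\ge q$, and $\mathbf G_k=\mathbf B_k=\mathbf 1$ for $k>q$.

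Now group the factors at the perfect squares:

$$
\begin{aligned}
\mathbf C_j&=(\mathbf G_{j^2}\cdots\mathbf G_{(j-1)^2+1})(\mathbf B_{j^2}\cdots\mathbf B_{(j-1)^2+1}), && j=1,\dots,J,\\
\mathbf T_j&=\mathbf S_{(j+1)^2}\cdots\mathbf S_{j^2+1}, && j=0,\dots,J-1.
\end{aligned}
$$

Since $\mathbf B_k$ commutes with $\mathbf G_i$ for $i<k$, and $J^2\ge q$, equation (13) reads $\mathbf U=\mathbf C_J\cdots\mathbf C_1\,\mathbf T_{J-1}\cdots\mathbf T_0$. The operator $\mathbf C_j$ acts on the shells $\le j^2$, while $\mathbf T_j$ acts on the shells $>j^2$. Thus $\mathbf T_j$ commutes with $\mathbf C_1,\dots,\mathbf C_j$, and

$$
\mathbf U=\mathbf C_J\,(\mathbf T_{J-1}\mathbf C_{J-1})\cdots(\mathbf T_1\mathbf C_1)\,\mathbf T_0. \tag{14}
$$

It remains to count the pulses in (14). The first $r=\min(j^2,p)$ shells form an interval of $2r$ levels, and they are exactly its mirror pairs. By (11), all the $\mathbf B$'s in $\mathbf C_j$ together cost two pulses on this interval, apart from diagonal factors. For odd $d$, the operator $\mathbf B_q$ is itself diagonal.

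Adding the $2j-1$ factors $\mathbf G$, we see that $\mathbf C_j$ is a diagonal factor times at most $2j+1$ pulses, all on the shells $\le j^2$. The operator $\mathbf T_j$ also consists of $2j+1$ pulses, all on the remaining shells. The two sequences can be applied simultaneously, pulse by pulse, so the bracket $\mathbf T_j\mathbf C_j$ costs only $2j+1$ pulses.

The first factor $\mathbf T_0$ is one pulse. The last factor $\mathbf C_J$ costs at most $2+q-(J-1)^2$. After all diagonal factors are moved to the end, the total is at most

$$
1+\sum_{j=1}^{J-1}(2j+1)+2+q-(J-1)^2=q+2J+1.
$$

Every pulse is a direct sum of pulses of the types (4) and (10), up to inversion and diagonal conjugation. Its area therefore does not exceed $\pi(d-1)/2=\pi I$. This establishes (2).

If $\det\mathbf U=1$, then $\mathbf D=\sum_ke^{i\theta_k}\mathbf P_{kk}$ also has determinant 1. With $\alpha_k=\theta_1+\dots+\theta_k$ we have

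$$
\mathbf D=\prod_{k=1}^{d-1}\exp\left[i\alpha_k(\mathbf P_{kk}-\mathbf P_{k+1,k+1})\right].
$$

The $k$th factor is produced by the single-frequency pulse $h_k=-\pi/2$ followed by the single-frequency pulse $h_k=(\pi/2)e^{i\alpha_k}$. Factors with odd $k$ act on disjoint pairs of levels, and so do factors with even $k$. Four pulses therefore suffice, and the proof of (3) is complete.

The same bounds govern the reading of a result. To measure in a prescribed orthonormal basis, one transforms that basis into the levels $\chi_k$ and records their populations. The factor $\mathbf D$ has no effect on populations, so $q+2J+1$ pulses are enough. Orthonormal bases taken up to phases form a manifold of dimension $d^2-d$, so almost all of them require at least $d/2$ pulses.

For $5$, $6$, $8$ and $10$ virtual qubits, formula (2) gives $25$, $45$, $153$ and $559$ pulses. The decomposition [4] gives $32$, $64$, $256$ and $1024$, and the lower bounds are $16$, $32$, $128$ and $512$. For small spins the column-by-column procedure with $d-1$ pulses is the shorter one. For the spin 3/2 of [1], it performs every two-qubit operation in three pulses and a diagonal factor, with no forbidden transitions.

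Nothing above depends on the nuclear origin of the levels. The result holds for any ladder whose adjacent transitions can be driven independently, including those of transmons [6] and trapped ions [7], and for a chain with switchable complex hopping amplitudes. What is minimized is the number of pulses in the model (1), not their total duration. The pulses (4) are shown to exist, and finding each of them means solving $n-1$ real equations in a bounded region. We give no bound on the cost of that computation. Two questions remain open. One is whether the term of order $\sqrt d$ in (3) can be removed. The other concerns pulses with independently detuned frequencies, for which the upper bound in (3) still holds but the parameter count gives only $(d+1)/3$.

[1] A. R. Kessel and V. L. Ermakov, JETP Lett. **70**, 61 (1999).

[2] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

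[3] D. P. O'Leary, G. K. Brennen, and S. S. Bullock, arXiv:quant-ph/0603081.

[4] W. R. Clements, P. C. Humphreys, B. J. Metcalf, W. S. Kolthammer, and I. A. Walmsley, Optica **3**, 1460 (2016).

[5] P. A. Ivanov, E. S. Kyoseva, and N. V. Vitanov, Phys. Rev. A **74**, 022323 (2006).

[6] E. Champion, Z. Wang, R. Parker, and M. Blok, arXiv:2405.15857.

[7] X. Shi, J. Sinanan-Singh, T. J. Burke, J. Chiaverini, and I. L. Chuang, arXiv:2506.09371.

[8] A. Kay, arXiv:1609.01398.

[9] A. Kay, arXiv:1609.01397.

[10] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[11] K. Deimling, *Nonlinear Functional Analysis* (Springer, Berlin, 1985), Chap. 1.

[12] L. Banchi, E. Compagno, and S. Bose, Phys. Rev. A **91**, 052323 (2015); V. X. Genest, L. Vinet, and A. Zhedanov, Ann. Phys. **371**, 348 (2016).

[13] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978).

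[14] C. C. Paige and M. Wei, Linear Algebra Appl. **208/209**, 303 (1994).
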